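\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of the regularity of double Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhang showed that Artin-Schelter regularity passes from an
algebra $A$ to any connected graded double Ore extension $B$, and that
the global dimension goes up by two. We give an elementary proof of
their theorem with no additional hypothesis. The trivial $B$-module is
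obtained from $B\otimes_A k$ by two short exact sequences, and the
theorem follows by dualizing them.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In 2007 J.~J.~Zhang and J.~Zhang \cite{ZZ1} defined a two-variable
analogue of the Ore extension. In a \emph{double Ore extension}, or
\emph{double extension}, of an algebra $A$, the new variables $y_1,y_2$
satisfy one quadratic relation, whose lower-order part is called the
tail. They move past elements $r\in A$ by a rule
$$y_ir=\sigma_{i1}(r)y_1+\sigma_{i2}(r)y_2+\delta_i(r).$$
Since this rule mixes the variables, they cannot in general be adjoined
one at a time. The construction has produced many regular algebras of
dimension four \cite{ZZ2}, by way of the following result.

\begin{theorem}[{\cite[Theorem 0.2]{ZZ1}}]
\label{main}
Every connected graded double extension $B$ of an Artin-Schelter regular
algebra $A$ is Artin-Schelter regular, and $\gldim B=\gldim A+2$.
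\end{theorem}

The proof in \cite{ZZ1} has three stages. First, computations with the
identities among the $\sigma_{ij}$ show that a certain determinant
$\det\sigma$ is an automorphism of $A$. Next, for a \emph{trimmed}
extension (zero $\delta$ and zero tail), this automorphism describes the
bimodule $\Ext^2_B(A,B)$, and a change of rings in the derived category
gives regularity. Finally, the general case is reduced to the trimmed
one by localizing a Rees ring that is not known to be noetherian.

Wang, Shen and Lu later proved regularity for a class of twisted tensor
products, where a determinant of $\sigma$ is again available; see the
account in \cite{SZL}. The double extensions arising in that way have
zero tail. For ordinary Ore extensions, Shen, Wang and Zhou \cite{SWZ}
gave a proof through the Frobenius property of the Ext-algebra, which
relies on the third stage of \cite{ZZ1} when the derivation is nonzero.
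We know of no earlier proof of the whole of Theorem \ref{main} besides
the original one.

Our proof needs none of the three stages. It rests on the observation
that the variables \emph{can} be removed one at a time from the module
$M=B\otimes_Ak$, provided that one of larger degree goes first. With
shifts suppressed, right multiplication by the variables gives exact
sequences
$$0\to M\to M\to Q\to 0,\qquad 0\to Q\to Q\to k\to 0.$$
The regularity of $A$ determines $\Ext^*_B(M,B)$. We check that the two
injections remain injective after dualizing, and then the long exact
sequences determine $\Ext^*_B(k,B)$. The maps $\sigma$ and $\delta$ are
never needed explicitly, and the tail drops out of the sequences for
degree reasons. The field and the positive degrees of $y_1,y_2$ are
arbitrary, and $A$ need not be noetherian or generated in degree one.

Two ideas are borrowed. For an ordinary Ore extension there is a single
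sequence $0\to M\to M\to k\to 0$. This sequence and the resulting
mapping cone are well known; see Gopalakrishnan and Sridharan \cite{GS},
Cassidy and Shelton \cite[Section 10]{CS}, and Phan \cite{Ph}. The
duality for perfect modules in Lemma \ref{duality} is also classical.
It is applied to line and point modules, which $M$ and $Q$ resemble, in
\cite{ATV,LS}.

Section \ref{sec1} fixes the definitions, and Section \ref{sec2}
constructs the two sequences. Theorem \ref{main} is proved in Section
\ref{sec3}, and Section \ref{sec4} illustrates the argument.

\section{Definitions}
\label{sec1}

We work over a field $k$. A graded algebra $A=\bigoplus_{n\geq0}A_n$ is
\emph{connected} if $A_0=k$, and then $k$ also denotes the trivial
module $A/A_{\geq1}$. Modules, $\Hom$ and $\Ext$ are graded, and
$X(e)_n=X_{e+n}$. We use the standard fact that the left and right
global dimensions of a connected graded algebra both equal the
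projective dimension of its trivial module.

\begin{definition}
A connected graded algebra $A$ is \emph{Artin-Schelter regular} if
\begin{enumerate}
\item[(AS1)] $d=\gldim A$ is finite;
\item[(AS2)] for some integer $l$, the left and the right trivial
modules both satisfy $\Ext^d_A(k,A)\cong k(l)$ and $\Ext^i_A(k,A)=0$
for $i\neq d$;
\item[(AS3)] $\dim_kA_n$ is bounded by a polynomial in $n$.
\end{enumerate}
\end{definition}

The next definition is the connected graded case of
\cite[Definition 1.3]{ZZ1}, with its left and right halves written
together.

\begin{definition}
\label{double}
Let $A$ be a graded subalgebra of a connected graded algebra $B$. Then
$B$ is a \emph{double extension} of $A$ if it has homogeneous elements
$y_1,y_2$ of positive degree with the following properties.
\begin{enumerate}
\item[(a)] The monomials $y_1^iy_2^j$ ($i,j\geq0$) are a basis of $B$
as a left $A$-module, and the monomials $y_2^iy_1^j$ are a basis of $B$
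as a right $A$-module.
\item[(b)] $A+Ay_1+Ay_2=A+y_1A+y_2A$. We call this subspace $U$.
\item[(c)] For some $p_{12},p_{11},p'_{12},p'_{11}\in k$ there are
homogeneous relations
\begin{align}
y_2y_1&\equiv p_{12}y_1y_2+p_{11}y_1^2 \pmod U,\tag{R1}\label{R1}\\
y_1y_2&\equiv p'_{12}y_2y_1+p'_{11}y_1^2 \pmod U.\tag{L1}\label{L1}
\end{align}
\end{enumerate}
\end{definition}

The definition is unchanged on passing to opposite algebras.
Substituting \eqref{R1} into \eqref{L1} and using (a) gives
$p'_{12}p_{12}=1$, so $p_{12}\neq0$. If $\deg y_1\neq\deg y_2$, then
$p_{11}=0$ by homogeneity.

\begin{convention}
\label{uv}
From now on $B$ is a connected graded double extension of $A$. Put
$(u,v)=(y_1,y_2)$ if $\deg y_1\geq\deg y_2$, and $(u,v)=(y_2,y_1)$
otherwise. Let $a=\deg u$ and $b=\deg v$, so that $a\geq b>0$. By
\eqref{L1} in the first case and \eqref{R1} in the second,
\begin{equation}
uv\in kvu+ku^2+U_{a+b}.\tag{E1.3.1}\label{rel}
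\end{equation}
\end{convention}

\section{Induced modules}
\label{sec2}

In this section $A$ need not be regular. Consider the left ideals
$J=BA_{\geq1}$ and $L=J+Bu$, and set
$$M=B/J=B\otimes_Ak,\qquad Q=B/L,\qquad N=B/A_{\geq1}B=k\otimes_AB.$$
Thus $M$ and $Q$ are left $B$-modules, and $N$ is a right $B$-module.
By Definition \ref{double}(a), the classes of the $y_2^iy_1^j$ are a
$k$-basis of $M$, and those of the $y_1^iy_2^j$ are a $k$-basis of $N$.
Both modules have Hilbert series $(1-t^a)^{-1}(1-t^b)^{-1}$.

\begin{lemma}
\label{sequences}
Right multiplication by $u$ and by $v$ induces exact sequences of left
$B$-modules
$$0\to M(-a)\xrightarrow{\rho_u}M\to Q\to0,\qquad
0\to Q(-b)\xrightarrow{\rho_v}Q\to k\to0.$$
\end{lemma}

\begin{proof}
We have $U=A+uA+vA\subseteq k+ku+kv+J$. So a homogeneous element of $U$
lies in $J$ if its degree exceeds $a$, and in $L$ if its degree exceeds
$b$. Since $Au+Av\subseteq U$, this and \eqref{rel} give
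$$A_{\geq1}u\subseteq J,\qquad A_{\geq1}v\subseteq L,\qquad uv\in L.$$
Hence $Ju\subseteq J$ and $Lv\subseteq L$, so $\rho_u$ and $\rho_v$ are
well defined. The cokernel of $\rho_u$ is $Q$. The cokernel of $\rho_v$
is $B/(L+Bv)=k$, because $A$, $u$ and $v$ generate $B$.

By induction on degree, it follows that the classes of the $v^i$ span
$Q$, and then that the classes of the $v^iu^j$ span $M$. In each degree
the family $\{v^iu^j\}$ has the same finite number of members as the
basis $\{y_2^iy_1^j\}$, so it is also a basis of $M$. Consequently
$\{v^i\}$ is a basis of $Q=M/\rho_u(M)$. In these bases $\rho_u$ and
$\rho_v$ raise the last exponent by one, so both are injective.
\end{proof}

\begin{lemma}
\label{injective}
Every nonzero endomorphism of the right $B$-module $N$ is injective.
\end{lemma}

\begin{proof}
We compare leading terms in
$$D=k\langle y_1,y_2\rangle/(y_2y_1-p_{12}y_1y_2-p_{11}y_1^2).$$
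As $p_{12}\neq0$, this is an Ore extension of $k[y_1]$ with automorphism
$y_1\mapsto p_{12}y_1$. So it is a domain, with the ordered monomials
$y_1^iy_2^j$ as a basis.

Let $F_n\subseteq B$ be the left $A$-span of the words in $y_1,y_2$ of
length at most $n$, with $F_{-1}=0$. Since $y_iA\subseteq U=F_1$, we
have $F_mF_n\subseteq F_{m+n}$. By \eqref{R1}, a word of length $n$ is
therefore congruent modulo $F_{n-1}$ to its expansion in ordered
monomials computed in $D$. In particular
$F_n=\bigoplus_{i+j\leq n}Ay_1^iy_2^j$.

Let $f,g\in B$ be nonzero $k$-linear combinations of ordered monomials,
with longest terms of lengths $m$ and $n$. Then $fg\in h+F_{m+n-1}$,
where $h$ is the ordered expansion of the product in $D$ of the longest
parts of $f$ and $g$. As $h\neq0$, some coefficient of $fg$ in the left
$A$-basis $\{y_1^iy_2^j\}$ is a nonzero scalar. Hence the class
$\overline{fg}\in N$ is nonzero. Now a nonzero endomorphism of $N$ sends
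$\bar1$ to some such $\bar f$, and so it sends each nonzero element
$\bar g$ to $\overline{fg}\neq0$.
\end{proof}

\section{Regularity of double extensions}
\label{sec3}

Call a graded left module $X$ over a connected graded algebra $R$
\emph{$n$-perfect} if it has a resolution
$0\to P_n\to\cdots\to P_0\to X\to0$ by finitely generated graded free
modules, and $\Ext^i_R(X,R)=0$ for $i\neq n$. Its \emph{dual} is the
right module $X^\vee=\Ext^n_R(X,R)$. An endomorphism $f$ of $X$ of
degree $e$ induces an endomorphism $f^\vee$ of $X^\vee$ of degree $e$.

The following two lemmas are known general facts. We include their
proofs for completeness.

\begin{lemma}[{\cite[Proposition 3.1]{SZ}}]
\label{finite}
If $A$ satisfies \textup{(AS1)} and \textup{(AS2)}, then ${}_Ak$ is
$d$-perfect.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be the minimal graded free resolution of $k$. We show
that $P_i$ has finite rank by descending induction, starting from
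$P_{d+1}=0$. If $P_{i+1}$ has finite rank, its image involves only
finitely many members of a homogeneous basis of $P_i$. The coordinate
maps $P_i\to A$ of the remaining members are cocycles. They are linearly
independent in $\Ext^i_A(k,A)$, because by minimality every coboundary
takes values in $A_{\geq1}$. By (AS2) there is at most one of them.
\end{proof}

\begin{lemma}
\label{duality}
Let $f$ be an endomorphism of degree $e$ of an $n$-perfect $B$-module
$X$.
\begin{enumerate}
\item[(a)] If $f\neq0$, then $f^\vee\neq0$.
\item[(b)] If $f$ and $f^\vee$ are injective, then $\coker f$ is
$(n+1)$-perfect, with dual $(\coker f^\vee)(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $f$ to a chain map $\tilde f$ of a resolution $P_\bullet$ as in the
definition, and write $(-)^*=\Hom_B(-,B)$.

(a) The complex $P_\bullet^*$ is a free resolution of $X^\vee$, and
$\tilde f^*$ lifts $f^\vee$. If $f^\vee=0$, then $\tilde f^*$ is
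null-homotopic. So is $\tilde f=\tilde f^{**}$, and therefore $f=0$.

(b) The mapping cone of $\tilde f$ is a resolution of $Y=\coker f$ of
length $n+1$ by finitely generated free modules. The long exact sequence
of $0\to X(-e)\to X\to Y\to0$ shows that $\Ext^i_B(Y,B)=0$ for
$i\neq n,n+1$, and its remaining part is
$$0\to\Ext^n_B(Y,B)\to X^\vee\xrightarrow{f^\vee}X^\vee(e)
\to\Ext^{n+1}_B(Y,B)\to0.$$
This gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ and $l$ be the integers in (AS1) and (AS2) for $A$. We treat
$M$, $Q$ and $k$ in turn.

\emph{Step 1: $M$ is $d$-perfect and $M^\vee\cong N(l)$.}
Take a resolution $P_\bullet$ of ${}_Ak$ as in Lemma \ref{finite}. Since
$B_A$ is free, $B\otimes_AP_\bullet$ resolves $M$. Its dual is the
complex of right $B$-modules
$$\Hom_B(B\otimes_AP_\bullet,B)\cong\Hom_A(P_\bullet,A)\otimes_AB.$$
Since ${}_AB$ is free, the cohomology of this complex is
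$k(l)\otimes_AB=N(l)$ in position $d$ and zero elsewhere.

\emph{Step 2: $Q$ is $(d+1)$-perfect, and $Q^\vee$ is cyclic with
Hilbert series $t^{-l-a}(1-t^b)^{-1}$.}
The map $\rho_u$ is injective with cokernel $Q$ by Lemma
\ref{sequences}. Its dual $\rho_u^\vee$ is nonzero by Lemma
\ref{duality}(a), hence injective by Lemma \ref{injective}. By Lemma
\ref{duality}(b), $Q$ is $(d+1)$-perfect and there is an exact sequence
$$0\to N(l)\to N(l+a)\to Q^\vee\to0.$$
The description of $Q^\vee$ follows, as $N$ is cyclic with Hilbert
series $(1-t^a)^{-1}(1-t^b)^{-1}$.

\emph{Step 3: ${}_Bk$ is $(d+2)$-perfect and $k^\vee\cong k(l+a+b)$.}
Let $z$ be a generator of $Q^\vee$ of degree $-l-a$, and let
$\phi=\rho_v^\vee$. Since $\rho_v$ is injective, $\rho_v^m\neq0$ for all
$m\geq0$. Lemma \ref{duality}(a) gives $\phi^m\neq0$, and hence
$\phi^m(z)\neq0$. This element has degree $-l-a+mb$. By the Hilbert
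series in Step 2, the elements $z,\phi(z),\phi^2(z),\dots$ are therefore
a basis of $Q^\vee$. So $\phi$ is injective with cokernel $k(l+a)$, and
Lemma \ref{duality}(b) proves the claim.

By Step 3 the projective dimension of ${}_Bk$ is exactly $d+2$. Thus
$\gldim B=d+2$, and (AS2) holds on the left with $l+a+b$ in place of
$l$. The same argument for the opposite algebras gives (AS2) on the
right. Finally, Definition \ref{double}(a) gives
$\dim_kB_n\leq(n+1)^2\max_{m\leq n}\dim_kA_m$, so (AS3) holds for $B$.
\end{proof}

\section{Examples and a question}
\label{sec4}

The sequences of Lemma \ref{sequences} need not come from a tower of Ore
extensions.

\begin{example}
The algebra $B(h)$ of \cite[Example 4.2]{ZZ1} is a double extension of
$k\langle x_1,x_2\rangle/(x_1x_2+x_2x_1)$, but it is not an Ore
extension of a regular algebra of dimension three
\cite[Proposition 0.5]{ZZ1}. Its four mixed relations express each
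$y_ix_j$ as a linear combination of the $x_sy_t$. So the $x_j$ act as
zero on $M$, and
$$M=k\langle y_1,y_2\rangle/(y_1y_2+y_2y_1),\qquad Q=k[y_2].$$
The coefficients of the mixed relations, from which $\det\sigma$ is
computed, do not appear in either sequence.
\end{example}

When the degrees differ, the order chosen in Convention \ref{uv}
matters, and $M$ need not be a factor ring of $B$.

\begin{example}
Let $B$ be the enveloping algebra of the Heisenberg Lie algebra, with
$y_1x-xy_1=y_2$ and $y_2$ central. Put $\deg x=\deg y_1=1$ and
$\deg y_2=2$. Then $B$ is a double extension of $A=k[x]$, and $J=Bx$.
Since $xy_1=y_1x-y_2\notin J$, the left ideal $J$ is not two-sided, and
right multiplication by $y_1$ is not defined on $M$. It becomes defined
once $u=y_2$ has been factored out.
\end{example}

Extensions by more than two variables are suggested in the introduction
of \cite{ZZ1}.

\begin{question}
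For which such extensions $B$ of $A$ can the trivial module be reached
from $B\otimes_Ak$ by repeatedly taking the cokernel of an injective
endomorphism?
\end{question}

\end{document}
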